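# One predicate suffices: a short proof of the Goldblatt–Thomason theorem for first-order modal logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Zoghifard and Pourmahdian says that an elementary class of frames is definable in constant-domain first-order modal logic if and only if it is closed under bounded morphic images, generated subframes and disjoint unions. We give a one-page proof from two sentence schemes and textbook model theory. It shows that a single unary predicate suffices, and it avoids a step of the original argument that fails as written. We also give a short proof of their constant-domain Lindström theorem.

## 1. Introduction

Throughout, FML is first-order modal logic with constant domains.

**Theorem 1.** For an elementary class $K$ of frames, the following are equivalent.

- **(a)** $K$ is definable by a set of FML sentences.
- **(b)** $K$ is closed under bounded morphic images, generated subframes and disjoint unions.
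- **(c)** $K$ is definable by a set of FML sentences whose only non-logical symbol is one unary predicate $P$.

### Previous work

Goldblatt and Thomason [7] proved that an elementary class is definable in propositional modal logic exactly when it satisfies (b) and reflects ultrafilter extensions. Van Benthem [3] gave a model-theoretic proof. The first-order sentences preserved by the three constructions in (b) also have a syntactic description; see van Benthem [2] and Goldblatt [6]. We use none of these results.

The equivalence of (a) and (b) is the main result of Zoghifard and Pourmahdian [10, Theorem 2.16]. We know of no other proof, and later work such as [1] quotes the result from them. Their argument uses a unary predicate naming the current world, a binary predicate copying the accessibility relation, and a constant for every world. From ten sentence schemes it constructs a bounded morphism and an elementary embedding.

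### What is new

1. **A simpler proof.** We keep only the unary predicate. Two schemes replace the ten, and the binary predicate, the constants and the diagram disappear. A routine back-and-forth argument replaces the elementary embedding.
2. **A stronger statement.** Clause (c) is not in [10]. Section 4.1 shows that equality can be dropped as well.
3. **A repair.** The elementary embedding claimed in the arXiv version of [10] need not exist (Section 4.2). The one tool we add, $\omega$-saturation, removes this obstacle.
4. **A short proof of the Lindström theorem** [10, Theorem 3.7], in Section 5. It needs none of the original's extra sorts, sequence coding, pairing function or nonstandard integers.

Naming worlds by objects is an idea of [10]. Covering a frame, point by point, with images of saturated models goes back to Fine [5].

## 2. Conventions and tools

A *frame* $F$ is a nonempty set of worlds with a binary relation, whose pairs we call edges. A class of frames is *elementary* if a set of first-order sentences axiomatizes it. A *generated subframe* is a subframe closed under successors. We write $F_w$ for the subframe of worlds reachable from $w$ in $n\ge 0$ steps. A *bounded morphism* is an edge-preserving map $f$ such that every successor of $f(u)$ is the image of a successor of $u$.

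A *model* on $F$ has one nonempty domain of objects. It interprets each predicate at each world. Constants are rigid, and equality is identity. A sentence is *valid* on $F$ if it holds at every world of every model on $F$. A set of sentences *defines* the class of frames on which all its members are valid.

A model is also a two-sorted first-order structure, with sorts for worlds and objects. For every FML formula $\theta$, the statement "$\theta(\bar a)$ holds at $u$" is first-order in $u,\bar a$. Elementary extensions and saturation of models refer to this structure.

We use three textbook facts [8].

- **Compactness.** A finitely satisfiable set of first-order sentences is satisfiable.
- **Saturation.** Every structure has an $\omega$-saturated elementary extension. In such a structure, every finitely satisfiable set of formulas in one variable, over a finite set of parameters, is realized.
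- **Back and forth.** Suppose there is a nonempty family of finite partial isomorphisms between two structures, each of which extends within the family to cover any given element on either side. Then the structures are elementarily equivalent.

## 3. Proof of Theorem 1

The implication (c)⇒(a) is trivial.

### (a)⇒(b)

Given a bounded morphism $f:F\to G$ and a model on $G$, pull the model back to $F$: keep the domain and constants, and interpret the predicates at $u$ as at $f(u)$. By induction on formulas, $u$ and $f(u)$ satisfy the same formulas. So a sentence valid on $F$ holds throughout the image of $f$, in every model on $G$.

This handles bounded morphic images. Applied to the inclusions of the summands, it handles disjoint unions. Finally, every model on a generated subframe is the pullback, along the inclusion, of a model on the whole frame. So validity passes to generated subframes too.

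### (b)⇒(c)

All modal formulas in this proof have $P$ as their only non-logical symbol. Let $\Lambda$ be the set of sentences valid on all frames in $K$, and suppose $\Lambda$ is valid on $F$. We must show $F\in K$.

**Step 1: name the worlds and saturate.** For a frame $E$, let $E^\circ$ be the model on $E$ whose objects are the worlds of $E$, with $Pa$ true at $u$ exactly when $a=u$.

Take an $\omega$-saturated elementary extension of $F^\circ$. In it, $P$ still gives a bijection between worlds and objects. So we may identify it with $H^\circ$, where $H$ is an elementary extension of $F$. Since $\Lambda$ holds throughout $F^\circ$, it holds throughout $H^\circ$.

It suffices to show that $H_w\in K$ for every world $w$ of $H$. Indeed, the inclusions make $H$ a bounded morphic image of the disjoint union of the $H_w$. Then $H\in K$, and hence $F\in K$.

**Step 2: find a frame $X$ in $K$.** Fix $w$. Every sentence $\delta$ true at $w$ in $H^\circ$ is satisfiable on a frame in $K$, since otherwise $\neg\delta\in\Lambda$. These sentences are closed under conjunction, and $K$ is elementary. Compactness and saturation therefore give an $\omega$-saturated model $N$, on a frame $G\in K$, with a world $v$ satisfying the same sentences as $w$. Among these sentences are, for all $m,n\ge0$,

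$$\Box^n\,\exists!x\,Px, \tag{1}$$

$$\forall x\forall y\,\big(\Diamond^m(Px\wedge\Diamond Py)\to\Box^n(Px\to\Diamond Py)\big). \tag{2}$$

By (1), each world $u$ of $G_v$ has a unique *name* $f(u)$, the object satisfying $P$ at $u$. Let $X$ be the frame whose worlds are these names, and whose edges are the pairs $(f(u),f(u'))$ with $(u,u')$ an edge of $G_v$.

If $(f(u),b)$ is an edge of $X$, then $\Diamond^m(Pf(u)\wedge\Diamond Pb)$ holds at $v$ for some $m$. By (2), $u$ has a successor named $b$. Thus $f$ is a bounded morphism from $G_v$ onto $X$, and so $X\in K$.

**Step 3: $X$ is elementarily equivalent to $H_w$.** Consider the following rule for reading off a frame from a world of a model:

$$
\begin{aligned}
a\text{ is a world}&\iff \Diamond^nPa\text{ holds for some }n,\\
(a,a')\text{ is an edge}&\iff \Diamond^n(Pa\wedge\Diamond Pa')\text{ holds for some }n.
\end{aligned}\tag{3}
$$

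Applied at $w$ in $H^\circ$, it gives $H_w$. Applied at $v$ in $N$, it gives $X$.

For tuples of objects $\bar a$ in $H^\circ$ and $\bar b$ in $N$, write $\bar a\sim\bar b$ if they satisfy the same modal formulas at $w$ and at $v$ respectively. The empty tuples are related, by the choice of $v$.

Suppose $\bar a\sim\bar b$, and let $a$ be an object of $H^\circ$. Whenever $\theta(\bar a,a)$ holds at $w$, the formula $\exists x\,\theta(\bar b,x)$ holds at $v$. These $\theta$ are closed under conjunction, so saturation over the parameters $v,\bar b$ gives an object $b$ with $\bar aa\sim\bar bb$. The same argument works in the other direction, because $H^\circ$ is also $\omega$-saturated.

By (3), $a$ is a world of $H_w$ exactly when its partner $b$ is a world of $X$. Related tuples have the same edges, again by (3), and the same equalities. So the related tuples from $H_w$ and $X$ form a back-and-forth family. Hence $H_w$ is elementarily equivalent to $X$, and $H_w\in K$. ∎

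## 4. Two complements

Neither of these is needed for Theorem 1.

### 4.1 Equality can be dropped from (c)

Run the same proof with equality-free modal formulas. Replace (1) by

$$\Box^n\exists x\,Px,\qquad \forall x\forall y\,\big(\Diamond^m(Px\wedge Py)\to\Box^n(Px\to Py)\big).$$

For $u$ in $G_v$, let $f(u)$ now be the *set* of objects satisfying $P$ at $u$. The new schemes say that these sets are nonempty and that any two are equal or disjoint. Define $X$ from $f$ as before.

Suppose $f(u)=f(t)$ and $t'$ is a successor of $t$. Apply (2) to some $a\in f(t)$ and $b\in f(t')$. It gives a successor $u'$ of $u$ with $b\in f(u')$, and hence $f(u')=f(t')$. So $f$ is still a bounded morphism onto $X$.

In Step 3, let an object $b\in f(u)$ represent the world $[b]=f(u)$ of $X$. Rule (3) remains correct for representatives. Add the clause that $a,a'$ represent the same world exactly when $\Diamond^n(Pa\wedge Pa')$ holds for some $n$. This clause is correct for both $H_w$ and $X$. So the maps $a_i\mapsto[b_i]$, for $\bar a\sim\bar b$ with $\bar a$ in $H_w$, form a back-and-forth family. ∎

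### 4.2 Why we saturate

The proof in the arXiv version of [10] starts with a frame $F$ generated by a point $r$. It expands $F^\circ$ to a model $M$ with constants and a rigid copy of the accessibility relation. It then takes an arbitrary point-generated model $N$ of the theory of $(M,r)$ on a frame in $K$. Claim 2 of that proof asserts that $F$ embeds elementarily in the frame of names of $N$.

This claim can fail. Let $K$ be the class of all frames. Let $F$ have worlds $r,a_i,b_i$ for $i\in\mathbb N$, with edges

$$r\to a_i,\qquad r\to b_0,\qquad b_i\to b_{i+1},\qquad b_i\to a_i.$$

In $F$, every world without successors has two predecessors.

Take a nonprincipal ultrapower of $M$ over $\mathbb N$. Let $N$ be its submodel generated by $r$, with the whole object domain retained. Then $(N,r)$ has the required theory. Its frame of names consists of $F$ together with the nonstandard worlds $a_\nu$, since no nonstandard $b_\nu$ is reachable from $r$. In this frame a nonstandard $a_\nu$ has no successors and only one predecessor. So the frame is not even elementarily equivalent to $F$.

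The obstacle is that reachability is not first-order. Step 3 overcomes it because a back-and-forth family preserving all modal formulas also preserves the infinite disjunctions in (3).

## 5. The Lindström theorem

All models still have constant domains. We do not treat the separate varying-domain theorem of [10], which assumes the Tarski union property.

A *position* in a model is a pair $(u,\bar a)$ of a world and a finite tuple of objects. A *move* either replaces $u$ by a successor or appends an object to $\bar a$. A *bisimulation* relates positions with tuples of equal length in two models, subject to two conditions:

- related positions satisfy the same atomic formulas;
- every move on either side can be answered by a move of the same kind on the other, so that the results are related.

Pointed models are *bisimilar* if some bisimulation relates their points, taken with empty tuples.

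Let $L$ be a logic on pointed models with the following properties, all of which follow from the standing assumptions of [10, Theorem 3.7].

- Each sentence has a finite signature of predicates and constants, and its truth depends only on the reduct to that signature.
- $L$ contains FML and is closed under $\neg$, $\wedge$ and $\Diamond$.
- For each $\sigma$-sentence $\varphi$ and new unary predicate $U$, there is a *relativization* $\varphi^U$. Suppose $U$ has the same nonempty extension at all worlds of $M$, containing the values of the constants of $\sigma$. Let $M^U$ be the $\sigma$-reduct of $M$ with its domain cut down to $U$. Then $M,w\models\varphi^U$ if and only if $M^U,w\models\varphi$.

**Theorem 2** ([10, Theorem 3.7]). $L$ has the same expressive power as FML if and only if $L$ is countably compact and invariant under bisimulation.

The strategy is Lindström's [9]: compactness turns arbitrarily long finite games into an infinite one. As in [10], we add a root that sees all worlds. The abbreviation $@$ is borrowed from hybrid logic, where such roots are known as spy points [4].

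**Proof.** FML is compact by its first-order translation, and invariant under bisimulation by induction on formulas. Conversely, let $L$ have both properties. Suppose that $\varphi\in L$, of finite signature $\sigma$, is equivalent to no FML sentence.

*Finite games.* The *rank* of an FML formula is the nesting depth of $\Diamond$ and $\exists$, counted together; we count $\top$ as atomic. Write $\equiv_r$ for agreement of positions on $\sigma$-formulas of rank at most $r$. By induction on $r$, there are only finitely many such formulas in $k$ given free variables, up to equivalence. So for each $k$ there are finitely many $\equiv_r$-classes, each defined by a formula $\chi$ of rank at most $r$. This has two consequences.

- **(i)** From $\equiv_{r+1}$-related positions, every move can be answered so that the results are $\equiv_r$-related. To see this, transfer $\Diamond\chi$ or $\exists x\,\chi$, where $\chi$ defines the class of the new position.
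- **(ii)** For every $r$ there are $(M_0,w_0)\equiv_r(M_1,w_1)$ with $\varphi$ true in the first and false in the second. Otherwise $\varphi$ would be equivalent to a finite disjunction of sentences $\chi$.

*The theory.* Add unary predicates $P,U_0,U_1$, constants $c_0,c_1$, and $(2k+2)$-ary predicates $Z_{i,k}$ for $i,k\ge0$. Write $@_x\theta$ for $\Diamond(Px\wedge\theta)$. Let $T$ consist of the universal closures of the following formulas, for all $m,n,i,k\ge0$ and $j\in\{0,1\}$.

**(T1)** For each FML formula $\theta$ of signature $\sigma\cup\{P\}$:
$$\Box^n\exists!x\,Px,\qquad \Diamond^n(Px\wedge\theta)\to @_x\theta,\qquad @_x\theta\to\Box^n(Px\to\theta).$$

**(T2)** $\exists x\,U_jx$, $\ \Diamond^mU_jx\to\Box^nU_jx$, and $U_jc$ for each constant $c$ of $\sigma$.

**(T3)** The implications from $Z_{i,k}(x,\bar p,y,\bar q)$ to each of
$$
\begin{aligned}
&@_x\alpha(\bar p)\leftrightarrow @_y\alpha(\bar q)\qquad(\alpha\text{ an atomic }\sigma\text{-formula}),\\
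&\forall x'\big(@_x\Diamond Px'\to\exists y'(@_y\Diamond Py'\wedge Z_{i+1,k}(x',\bar p,y',\bar q))\big),\\
&\forall y'\big(@_y\Diamond Py'\to\exists x'(@_x\Diamond Px'\wedge Z_{i+1,k}(x',\bar p,y',\bar q))\big),\\
&\forall p\,\big(U_0p\to\exists q\,(U_1q\wedge Z_{i+1,k+1}(x,\bar pp,y,\bar qq))\big),\\
&\forall q\,\big(U_1q\to\exists p\,(U_0p\wedge Z_{i+1,k+1}(x,\bar pp,y,\bar qq))\big).
\end{aligned}
$$

**(T4)** $@_{c_0}\varphi^{U_0}$, $\ @_{c_1}\neg\varphi^{U_1}$, and $Z_{0,0}(c_0,c_1)$.

*$T$ is finitely satisfiable.* A finite part of $T$ contains instances of (T3) only for $i<r$, for some $r$. Take $(M_0,w_0)$ and $(M_1,w_1)$ from (ii). They satisfy the same equations between constants. Passing to isomorphic, hence bisimilar, copies, we may assume that they give each constant the same value and have disjoint sets of worlds.

Form a model $C$ on the union of the two frames together with a new world $o$ that sees every world, including itself. Its objects are the objects of $M_0$ and $M_1$ together with all its worlds. Interpret the symbols as follows.

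- The constants of $\sigma$ keep their values. Its predicates are interpreted as in $M_j$ at worlds of $M_j$, and are empty at $o$.
- At every world $u$, the predicate $P$ is $\{u\}$ and $U_j$ is the domain of $M_j$. The constant $c_j$ denotes $w_j$.
- $Z_{i,k}(u,\bar a,t,\bar b)$ holds exactly when $i\le r$ and $(u,\bar a)$, $(t,\bar b)$ are $\equiv_{r-i}$-related positions of $M_0$ and $M_1$ respectively.

At $o$, the formula $@_u\theta$ says that $u$ is a world at which $\theta$ holds. So (T1) and (T2) hold at $o$, and by (i) so does (T3) for $i<r$. Finally, (T4) holds there by (ii), because the identity makes $(M_j,w_j)$ bisimilar to $(C^{U_j},w_j)$.

*The contradiction.* By countable compactness, $T$ has a model $(N,v)$. By bisimulation invariance, we may discard the worlds not reachable from $v$. By (T1), every world $u$ then has a unique name $f(u)$, and for $\theta$ as in (T1),

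$$N,u\models\theta(\bar a)\iff N,v\models @_{f(u)}\theta(\bar a). \tag{4}$$

By (T2), the models $N^{U_0}$ and $N^{U_1}$ are defined. Relate a position $(u,\bar a)$ of the first to a position $(t,\bar b)$ of the second if both tuples have length $k$ and $Z_{i,k}(f(u),\bar a,f(t),\bar b)$ holds at $v$ for some $i$.

This relation is a bisimulation. The first line of (T3), with (4), gives agreement on atomic formulas. The last two lines answer object moves. If $u'$ is a successor of $u$, then $@_{f(u)}\Diamond Pf(u')$ holds at $v$ by (4). The second line of (T3) supplies an object $e$ such that $@_{f(t)}\Diamond Pe$ and $Z_{i+1,k}(f(u'),\bar a,e,\bar b)$ hold at $v$. By (4), $e$ names a successor of $t$, which answers the move. The third line handles successors of $t$ in the same way.

By (T4), this bisimulation relates a world of $N^{U_0}$ satisfying $\varphi$ to a world of $N^{U_1}$ satisfying $\neg\varphi$. This contradicts bisimulation invariance. ∎
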